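\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}

\title{Conjugacy of hyperbolic basic sets is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether two hyperbolic basic sets are topologically conjugate, or whether they are homeomorphic. This holds even when one of the two is fixed, both are mixing and of topological dimension one, and each is given as the set of all bounded orbits of a polynomial automorphism of $\R^{18}$ with rational coefficients. It follows that conjugacy of finitely presented dynamical systems is $\Sigma^0_1$-complete, which settles a problem left open by Kopra and Salo, and that conjugacy is undecidable already for mixing Smale spaces.

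The key construction is a Cantor bundle over the Plykin attractor, whose monodromy is a reversible cellular automaton. The cellular automaton is dominated by the dynamics, so it does not disturb hyperbolicity, yet the lengths of some of its cycles can be read from the \v{C}ech cohomology of the connected components.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The recurrent part of an Axiom A diffeomorphism splits into finitely many basic sets, and classifying these pieces up to topological conjugacy is a central part of the program of Smale \cite{Sm67}. There are good reasons to hope for such a classification. Basic sets are structurally stable, and Markov partitions \cite{Bo70} describe each of them by a finite amount of combinatorial data. In particular there are only countably many conjugacy classes, so the set-theoretic obstructions to classifying general diffeomorphisms \cite{FoGo22,Bu23} do not apply. The natural form of the problem is algorithmic: given two basic sets, can we tell whether they are conjugate?

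In some classes we can. Anosov diffeomorphisms of tori are conjugate to linear maps \cite{Ma74}, and conjugacy of integer matrices is decidable \cite{Gr80}. On surfaces there is the classification algorithm of B\'eguin \cite{Be04}. The basic sets of dimension zero are the transitive subshifts of finite type (SFTs), and for them the question is the classification problem of Williams \cite{Wi73}; see \cite{Je26} for a recent account.

In the opposite direction, Kopra and Salo \cite{KoSa21} proved that conjugacy is undecidable for quotients of sofic shifts by sofic equivalence relations. Their examples consist of copies of a simplicial complex converging to a fixed point, and are neither expansive nor transitive. For the finitely presented systems of Fried \cite{Fr87}, which include all basic sets, they proved that conjugacy is semidecidable and left its decidability open.

In this paper we show that the classification of basic sets is algorithmically impossible as soon as they are allowed to have dimension one. The obstruction lies in the basic sets themselves, and has nothing to do with the way they are embedded in a manifold.

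\subsection{Definitions of the classes}

A \emph{system} is a compact metrizable space with a homeomorphism. A compact invariant set of a diffeomorphism is \emph{locally maximal} if it contains every two-sided orbit that stays in some fixed neighborhood of it. A \emph{basic set} is a locally maximal, topologically transitive hyperbolic set. Every basic set is a Smale space.

To give a basic set to an algorithm, we need a finite description. We use two, one algebraic and one symbolic. A polynomial automorphism of $\R^d$ is \emph{over $\Q$} if it and its inverse have rational coefficients.

\begin{definition}
For a polynomial automorphism $H$ of $\R^d$, let $K(H)$ be the set of points whose two-sided orbit is bounded. We write $\mathcal H_d$ for the class of polynomial automorphisms $H$ of $\R^d$ over $\Q$ such that $K(H)$ is a compact, topologically mixing hyperbolic set.
\end{definition}

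For $H \in \mathcal H_d$ the set $K(H)$ is automatically locally maximal, so it is a basic set. We always consider it with the action of $H$.

\begin{definition}
A \emph{finite presentation} is a pair $(Y:Z)$, where $Y$ is a two-sided SFT and $Z \subset Y^2$ is an SFT which is an equivalence relation on $Y$. It presents the quotient system $Y/Z$. Systems conjugate to one of this form are \emph{finitely presented}.
\end{definition}

\subsection{The results}

The following is our main theorem.

\begin{theorem}
\label{thm:Main}
Let $d \geq 18$. There exist $H_* \in \mathcal H_d$ and a computable sequence $H_0, H_1, \ldots \in \mathcal H_d$ such that the following properties of $n$ are recursively inseparable:
\begin{itemize}
\item $K(H_n)$ and $K(H_*)$ are topologically conjugate,
\item $K(H_n)$ and $K(H_*)$ are not homeomorphic.
\end{itemize}
All of these sets have topological dimension one, and all of the systems are Borel conjugate to each other.
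\end{theorem}

Thus conjugacy and homeomorphism of basic sets are both undecidable. No computable invariant is complete for either relation, and no algorithm recognizes the single system $K(H_*)$. By the last sentence of the theorem, the systems involved have the same entropy and $\zeta$-function. We have made no attempt to optimize the number $18$.

In the symbolic setting we obtain the exact complexity.

\begin{theorem}
\label{thm:FP}
There is a mixing Smale space $X_*$ of dimension one such that the set of finite presentations $(Y:Z)$ with $Y/Z$ conjugate to $X_*$ is $\Sigma^0_1$-complete. In particular, conjugacy of finitely presented $\Z$-systems is $\Sigma^0_1$-complete. Conjugacy to $X_*$ and homeomorphism to $X_*$ are undecidable even if the input is promised to present a mixing Smale space of dimension one.
\end{theorem}

Both theorems are proved in Section~\ref{sec:Undecidability}. They say nothing about SFTs, since the proof depends on having nontrivial connected components.

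The main idea is in Section~\ref{sec:Twisted}. The Plykin attractor winds around holes that are fixed by the dynamics. Given an automorphism $f$ of a full shift, we form the bundle over the attractor whose fiber is the full shift and whose monodromy around one hole is $f$. The dynamics acts in the fiber by a high power of the shift. In $k$ iterations only $O(k)$ applications of $f$ accumulate, so the shift dominates and the system is hyperbolic and mixing. On the other hand, the connected components of the bundle see only $f$. In this way a cellular automaton is stored in the topology of a basic set.

In Section~\ref{sec:Automata} we construct the automorphisms. The closest earlier result is the theorem of Salo \cite{Sa20} that conjugacy of reversible cellular automata is undecidable. We need a variant where one automaton is fixed, the others differ from it only by a cocycle, and non-conjugacy is witnessed by the length of a cycle, so we give a complete proof. The devices of keeping a history, and of reversing time when a machine stops, are standard \cite{Be73,KaOl08}, as is the use of block permutations \cite{Ka96}.

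In Section~\ref{sec:Polynomial} we realize the bundles by polynomial automorphisms. The method is a form of the anti-integrable limit \cite{AuAb90}. The idea that shift automorphisms arise as monodromy of families of horseshoes comes from complex dynamics \cite{BlDeKe91,BeSm05}.

\section{Conventions, definitions and basic tools}

The shift is $\sigma(z)_j = z_{j+1}$, and $\Aut(B^\Z)$ is the group of homeomorphisms of the full shift $B^\Z$ that commute with it. A \emph{cycle} of a map is a finite orbit, and its \emph{length} is its cardinality. We identify $\C$ with $\R^2$, and polynomials are always polynomials in the real coordinates.

We recall some standard facts about hyperbolicity.

\begin{lemma}
\label{lem:Standard}
\begin{enumerate}
\item Hyperbolic sets are expansive. Every basic set is a factor of an SFT, and the kernel of the factor map is an SFT.
\item Let $\Lambda$ be a locally maximal hyperbolic set of a diffeomorphism $G$. Every diffeomorphism that is sufficiently $C^1$-close to $G$ on a given compact neighborhood of $\Lambda$ has a locally maximal hyperbolic set conjugate to $\Lambda$, by a conjugacy close to the inclusion.
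\item Suppose a continuous invertible linear cocycle over a system has an invariant subbundle, and both the restriction and the quotient are hyperbolic. Then the cocycle is hyperbolic.
\item A cocycle given by a recurrence $\delta_{j+1} + \delta_{j-1} = b_j \delta_j$, with continuous real or complex coefficients satisfying $|b_j| \geq 3$, is hyperbolic.
\end{enumerate}
\end{lemma}

For the first item see \cite{Bo70,Fr87}, and for the second \cite[Chapter~18]{KaHa95} and \cite[Chapter~8]{Sh87}. The third follows from Mather's criterion \cite{Ma68}: a cocycle is hyperbolic if and only if the induced operator on continuous sections has no spectrum on the unit circle, and here this operator is block triangular. The fourth follows from the cone criterion, since $|\delta_j| \geq |\delta_{j \mp 1}|$ implies $|\delta_{j \pm 1}| \geq 2|\delta_j|$.

We also need a little computable analysis \cite{We00}. A compact subset of a finite or countable product of Euclidean spaces is \emph{effectively compact} if its finite covers by rational basic open sets can be enumerated. This property is preserved by finite products and computable images, and by imposing a computable sequence of non-strict inequalities between computable functions. A map with effectively compact graph is computable. It is semidecidable whether a computable function is negative everywhere on an effectively compact set.

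A locally maximal set of a polynomial automorphism over $\Q$ is effectively compact, because it consists of the points whose orbits stay in a suitable finite union of closed rational balls. The next lemma lets us ignore the effectiveness of structural stability.

\begin{lemma}
\label{lem:Computable}
Let $Y$ be effectively compact, let $S$ be a computable homeomorphism of $Y$, and let $\Lambda$ be a locally maximal hyperbolic set of a polynomial automorphism $H$ over $\Q$. Then every continuous $\rho : Y \to \Lambda$ with $\rho \circ S = H \circ \rho$ is computable.
\end{lemma}

\begin{proof}
Let $\eta > 0$ be rational, with $2\eta$ smaller than an expansivity constant of $\Lambda$. Fix a rational polynomial map $\rho_0$ in finitely many coordinates with $|\rho - \rho_0| \leq \eta$ on $Y$. The graph of $\rho$ is
\[ \{ (y,x) \in Y \times \Lambda \;|\; \forall k \in \Z: |H^k x - \rho_0(S^k y)| \leq \eta \}, \]
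which is effectively compact.
\end{proof}

\section{Twisted products over the Plykin attractor}
\label{sec:Twisted}

\subsection{The base}

We use the Plykin attractor in the following form \cite{Pl74}, \cite[Section~17.2]{KaHa95}. There is a smooth orientation-preserving diffeomorphism $T_0$ of the sphere $\R^2 \cup \{\infty\}$ with a mixing hyperbolic attractor $P_0$ of dimension one, whose complement is the union of the basins of four fixed sources. (If necessary, pass to an iterate of the usual example.) We put one source at $\infty$ and another at the origin, and write $\theta_0 : \R^2 \setminus \{0\} \to \R/\Z$ for the angle.

\begin{lemma}
\label{lem:Base}
There are a polynomial automorphism $T$ of $\R^4$ over $\Q$, a basic set $P$ of $T$, a conjugacy $h : P_0 \to P$, and smooth maps $\theta$ and $\psi$ from a neighborhood of $P$ to $\R/\Z$ and $\R$ respectively, with the following properties. The map $\theta \circ h$ is homotopic to $\theta_0|_{P_0}$, the maps $\theta$ and $\psi$ are computable on $P$, and
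\[ \theta(Tp) = \theta(p) + \psi(p) \pmod 1 \qquad \text{for all } p \in P. \]
\end{lemma}

\begin{proof}
For a small rational $\epsilon > 0$, consider the diffeomorphism of $\R^2 \times \R^2$ given by
\[ (v,w) \mapsto (v', \epsilon(v - T_0^{-1} v')), \qquad v' = T_0 v + w. \]
It preserves the plane $w = 0$ and acts on it by $T_0$. Near $P_0 \times \{0\}$ it contracts $|w|$ by a factor of at least two. So $P_0 \times \{0\}$ is locally maximal, and it is hyperbolic by Lemma~\ref{lem:Standard}(3). If we replace $T_0$ and $T_0^{-1}$ in the formula by any two rational polynomial maps, we get a polynomial automorphism over $\Q$. Taking good $C^1$-approximations on a large disc, Lemma~\ref{lem:Standard}(2) gives $T$, $P$ and $h$.

Let $\theta(v,w) = \theta_0(v)$. Then $\theta \circ h$ is uniformly close to $\theta_0$, hence homotopic to it. Since $T_0$ fixes the origin and preserves orientation, $\theta_0 \circ T_0 - \theta_0$ is null-homotopic. Hence $\theta \circ T - \theta$ has a continuous real lift $\psi$ on $P$, which extends to a smooth lift on a neighborhood. To compute $\psi$, fix a rational polynomial within $1/4$ of it on $P$, and use this to select the branch.
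\end{proof}

We fix these objects for the rest of the paper, and write $\|\psi\| = \max_P |\psi|$.

\subsection{The construction and its topology}

Let $\tilde P = \{(p,t) \in P \times \R \;|\; t = \theta(p) \bmod 1\}$.

\begin{definition}
For $f \in \Aut(B^\Z)$, the \emph{twisted product} $X(f)$ is the quotient of $\tilde P \times B^\Z$ by the identifications
\[ (p, t+1, z) \sim (p, t, fz). \]
For $m \geq 1$, we define a homeomorphism of $X(f)$ by
\[ S_m[p,t,z] = [Tp,\; t + \psi(p),\; \sigma^m z]. \]
\end{definition}

The space $X(f)$ is a locally trivial bundle over $P$ with fiber $B^\Z$, so it is compact, metrizable and of dimension one. The following is immediate from the definition.

\begin{lemma}
\label{lem:Functorial}
If $f, f', g \in \Aut(B^\Z)$ and $gf = f'g$, then $[p,t,z] \mapsto [p,t,gz]$ is a conjugacy from $(X(f),S_m)$ to $(X(f'),S_m)$.
\end{lemma}

Call a cycle of $f$ \emph{separable} if it is an intersection of $f$-invariant clopen sets. Write $b_1$ for the dimension of the first \v{C}ech cohomology group with rational coefficients.

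\begin{theorem}
\label{thm:Components}
Let $L \geq 1$. The space $X(f)$ has a connected component with $b_1 = 2L+1$ if and only if $f$ has a separable cycle of length $L$.
\end{theorem}

\begin{proof}
For a nonempty closed set $C \subset B^\Z$ with $fC = C$, let $X_C$ be the image of $\tilde P \times C$ in $X(f)$. We first compute its cohomology. A homotopy of $\theta$ does not change the bundle up to isomorphism, so we may replace $(P,\theta)$ by $(P_0,\theta_0)$.

Let $N_0$ be the sphere with small open discs around the four sources removed, chosen so that $T_0 N_0$ is in the interior of $N_0$. Let $N_k = T_0^k N_0$. Then $P_0 = \bigcap_k N_k$, and $N_{k+1}$ is a deformation retract of $N_k$, as it is obtained by removing four annuli. The definition of $X_C$ makes sense over each $N_k$, and the deformation retractions lift to these bundles. By continuity of \v{C}ech cohomology, $X_C$ has the same cohomology as the bundle over $N_0$.

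Now $N_0$ deformation retracts to a wedge of three circles, on which $\theta_0$ has degrees $1, 0, 0$. Let $V$ be the space of locally constant functions $C \to \Q$. The bundle over the wedge and its fiber over the vertex form a pair, whose exact sequence reads
\[ 0 \to \check H^0(X_C;\Q) \to V \to V^3 \to \check H^1(X_C;\Q) \to 0. \]
Up to sign, the middle map is $v \mapsto (v \circ f - v, 0, 0)$.

Taking $C = B^\Z$, we see that the nonempty clopen subsets of $X(f)$ are exactly the sets $X_W$ with $W$ clopen and invariant. In a compact Hausdorff space, the component of a point is the intersection of the clopen sets containing it. So the components of $X(f)$ are the sets $X_C$, where $C$ is the intersection of all invariant clopen sets containing a given point of $B^\Z$. Every separable cycle is such a set $C$.

If $C$ is infinite, then $V$ is infinite-dimensional, and $b_1(X_C) = \infty$. If $C$ is finite, then it is a single cycle because $X_C$ is connected. This cycle is separable, and if it has length $L$, then $b_1(X_C) = 3L - (L-1) = 2L+1$.
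\end{proof}

\subsection{Extensions by cocycles}
\label{sec:Cocycles}

For a locally constant $c : B^\Z \to \{0,1\}$, define an automorphism $f_c$ of the full shift $B^\Z \times (\Z/2\Z)^\Z$ by
\[ f_c(z,w) = (fz,\; w + \hat c(z)), \qquad \hat c(z)_j = c(\sigma^j z). \]
The radius of $f_c$ can be arbitrarily large. What matters for us is that $X(f_c)$ is well-behaved for a value of $m$ that depends only on $f$.

\begin{lemma}
\label{lem:Mixing}
If $f$ and $f^{-1}$ have radius $r$ and $m > r\|\psi\|$, then $(X(f_c), S_m)$ is mixing for every $c$.
\end{lemma}

\begin{proof}
It suffices to consider two open sets of the form $\{[p,t_e(p),y] \;|\; p \in U_e,\ y \in C_e\}$ for $e = 1,2$. Here $U_e \subset P$ is open and nonempty, $t_e$ is a bounded continuous lift of $\theta$ on $U_e$, and $C_e$ is a cylinder on the coordinates $[-N,N]$. For all large $k$ there is $p \in U_1 \cap T^{-k}U_2$, and then
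\[ S_m^k[p,t_1(p),y] = [T^k p,\; t_2(T^k p),\; f_c^i \sigma^{km} y] \]
for an integer $i$ with $|i| \leq k\|\psi\| + O(1)$.

Write $y = (z,w)$. The first track of $f_c^i \sigma^{km} y$ on $[-N,N]$ can take any value, and it depends only on the coordinates of $z$ within distance $N + r|i|$ of $km$. For large $k$ these are disjoint from $[-N,N]$, so we can choose $z$ to meet the first-track conditions of both cylinders. Once $z$ is fixed, the second track on $[-N,N]$ is $w|_{km+[-N,N]}$ plus a constant, so we can choose $w$ as well.
\end{proof}

Next we describe $X(f_c)$ in terms of square roots. For $0 \leq j < m$ let
\[ \lambda_j(t,z) = \int_0^t c(\sigma^j f^{\lfloor s \rfloor} z)\, ds. \]
Then $\lambda_j(t+1,z) = \lambda_j(t,fz) + c(\sigma^j z)$, so the formula
\begin{equation}
\label{eq:Omega}
\omega_j[p,t,z] = \exp(2\pi\ii \lambda_j(t,z))
\end{equation}
defines a continuous function on $X(f)$.

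\begin{lemma}
\label{lem:Roots}
The system $(X(f_c),S_m)$ is conjugate to
\[ E_c = \{ (x,\zeta) \in X(f) \times \C^\Z \;|\; \zeta_{km+j}^2 = \omega_j(S_m^k x) \text{ for } k \in \Z,\ 0 \leq j < m \} \]
with the map $S_m \times \sigma^m$.
\end{lemma}

\begin{proof}
Given $(p,t) \in \tilde P$, define $t_0 = t$ and $t_{k+1} = t_k + \psi(T^k p)$ for $k \in \Z$. Map $[p,t,(z,w)]$ to $([p,t,z],\zeta)$, where
\[ \zeta_{km+j} = (-1)^{w_{km+j}} \exp(\pi\ii \lambda_j(t_k, \sigma^{km} z)). \]
By the identity above, the triples $(t+1,z,w)$ and $(t,fz,w+\hat c(z))$ give the same $\zeta$, so the map is well-defined. It is continuous and equivariant, and it is bijective on each fiber over $X(f)$.
\end{proof}

\section{Cocycles over a reversible cellular automaton}
\label{sec:Automata}

Let $\Acc$ and $\Rej$ be the sets of $n$ such that the $n$th program, on input $n$, halts with output $0$ and $1$ respectively. These sets are effectively inseparable \cite{Ro67}. In particular, no recursive set contains one and is disjoint from the other, and every recursively enumerable set that does so is $\Sigma^0_1$-complete.

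\begin{definition}
A \emph{layer} of parity $e$ is a map of a full shift $A^\Z$ which fixes the coordinates $j \not\equiv e \pmod 2$, and replaces each other coordinate $z_j$ by $\alpha(z_{j-1},z_{j+1})(z_j)$, for a fixed function $\alpha : A^2 \to \mathrm{Sym}(A)$. An automorphism $f \in \Aut(B^\Z)$ is \emph{layered} if, after grouping the cells into blocks $A = B^\kappa$ for some $\kappa$, it has the form $f = \gamma_D \circ \cdots \circ \gamma_1$, where $D$ is even and $\gamma_i$ is a layer of parity $i$.
\end{definition}

In this section we prove the following theorem.

\begin{theorem}
\label{thm:Automata}
There exist a layered automorphism $f \in \Aut(B^\Z)$, a locally constant function $c_* : B^\Z \to \{0,1\}$ and a computable sequence $(c_n)$ of such functions, so that:
\begin{enumerate}
\item every cycle of $f_{c_*}$ has length $1$ or length divisible by $4$,
\item if $n \in \Acc$, then $f_{c_n}$ and $f_{c_*}$ are conjugate by an automorphism of the full shift,
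\item if $n \in \Rej$, then $f_{c_n}$ has a separable cycle of length $2 \bmod 4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The automorphism is constructed in Section~\ref{sec:Zones}, and it is layered by Lemma~\ref{lem:Layered}. The three items are Lemmas~\ref{lem:Target}, \ref{lem:Accept} and~\ref{lem:Reject}.
\end{proof}

\subsection{A reversible machine}

We need a reversible machine that behaves predictably whatever is written on the tape outside its input. We use one that never writes letters, and only checks that the tape contains a computation history.

Fix a deterministic Turing machine $U$ with a one-way infinite tape which accepts the inputs in $\Acc$, rejects those in $\Rej$, and otherwise runs forever. Let $\Sigma$ consist of its tape symbols, its tape symbols with a state attached, and two new symbols $\#$ and $\$$. Let $v_0$ be the initial configuration on input $n$, padded so that it ends in a blank and has length at least $4$. Let $v_{i+1}$ be the configuration following $v_i$, padded with one more blank.

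Each letter of $v_{i+1}$ except the last is determined by the three letters around the same position in $\# v_i \#$. So there is a partial map $\phi : \Sigma^3 \to \Sigma \cup \Sigma^2$, independent of $n$, such that the history $\# v_0 \# v_1 \# \cdots$ is generated by the recursion
\begin{equation}
\label{eq:History}
x_0 x_1 x_2 \cdots = u_n \, \phi(x_0x_1x_2) \, \phi(x_1x_2x_3) \cdots, \qquad u_n = \# v_0 \#.
\end{equation}
(A window centered at $\#$ is mapped to a blank followed by $\#$.) We leave $\phi$ undefined on windows that contain $\$$ or a halting state. Write $x^{(n)}$ for the word produced by the recursion. If $U$ halts on $n$, this word is finite, and the recursion stops at the first window whose last letter carries the halting state. If $n \in \Acc$, the rejecting state does not occur in $x^{(n)}$.

A configuration of our machine $M$ consists of a tape $x \in \Sigma^\Z$, a set of cells that carry a \emph{pebble}, a head position $h$, and a state $\sR_v$ or $\sL_v$ with $v \in \Sigma \cup \Sigma^2$. The rules are as follows.
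\begin{enumerate}
\item If there is no pebble at $h$, the head keeps its state and moves one cell, to the right in state $\sR_v$ and to the left in state $\sL_v$.
\item Suppose there is a pebble at $h$, the state is $\sR_v$, and the cells $[h+1,h+|v|]$ contain the word $v$ and no pebbles. Then the pebble moves to $h+|v|$, and the head moves to $h+|v|-1$ in state $\sL_v$.
\item Suppose there is a pebble at $h$ but none at $h+1$, the state is $\sL_v$ with $v = \phi(x_{[h,h+2]})$, and $v' = \phi(x_{[h+1,h+3]})$ is defined. Then the pebble moves to $h+1$, and the head moves to $h+2$ in state $\sR_{v'}$.
\end{enumerate}
If no rule applies, $M$ stops. Each rule involves only the cells $[h-1,h+3]$.

A configuration is \emph{rejecting} if the head is on a pebble in a state $\sL_v$, and $x_{h+3}$ carries the rejecting state of $U$. Let $q_n = |u_n| - 2$. A configuration is an \emph{$n$-start} if the tape reads $\$u_n$ on $[-2,q_n]$, the pebbles in $[-1,q_n]$ are exactly at $-1$ and $q_n$, and the head is at $0$ in state $\sR_v$ with $v = \phi(x_{[-1,1]})$.

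\begin{lemma}
\label{lem:Machine}
Every configuration has at most one predecessor, an $n$-start has none, and $M$ has no cycles. If $n \in \Acc$, then the runs from $n$-starts have bounded length and contain no rejecting configuration. If $n \in \Rej$, then the run from some $n$-start stops in a rejecting configuration.
\end{lemma}

\begin{proof}
A configuration in state $\sR_v$ can only come from rule~1 if there is no pebble at $h-1$, and only from rule~3 if there is one. In the latter case the previous state is determined by the tape. A configuration in state $\sL_v$ can only come from rule~1 if there is no pebble at $h+1$, and only from rule~2 if there is one. In the latter case the previous position is determined by $|v|$. So predecessors are unique. An $n$-start would have to come from rule~3 applied to a window containing $\$$, which is impossible.

In a cycle the head must turn, so rule~2 or~3 is used. These rules increase the sum of the positions of the pebbles in the bounded region involved, and no rule decreases it. So there are no cycles.

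From an $n$-start, the head shuttles between two pebbles. By induction, whenever it leaves the left one, the following hold: the tape from $-1$ to the right pebble is a prefix of $x^{(n)}$, the two pebbles are at distance at least $5$ with none between them, and the state carries the next word $v$ produced by \eqref{eq:History}. At the right pebble, $M$ stops unless the tape continues with $v$ and has no pebbles there. At the left pebble, it stops exactly when the recursion does.

Hence if $U$ halts on $n$, the length of the run is bounded in terms of $n$. The letter tested in the definition of a rejecting configuration lies between the pebbles, so it belongs to $x^{(n)}$. This proves the claim for $n \in \Acc$. For $n \in \Rej$, take a tape containing $\$x^{(n)}$ and only two pebbles.
\end{proof}

\subsection{The cellular automaton}
\label{sec:Zones}

A symbol of $B$ consists of a letter of $\Sigma$, a bit indicating a pebble, and a control symbol. The control symbol is $\rightarrow$, $\leftarrow$, a \emph{wall}, or a \emph{head}. A head consists of a state of $M$, a \emph{phase} in $\{0,1\}$, a \emph{direction} in $\{+,-\}$ and a \emph{flag} in $\Z/2\Z$.

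The \emph{zone} of a head consists of its cell, the maximal run of symbols $\rightarrow$ immediately to its left, and the maximal run of symbols $\leftarrow$ immediately to its right. Distinct heads have disjoint zones. We write the content of a zone as $(C,\pm,e)$, where $e$ is the flag, and the \emph{configuration} $C$ records the letters, the pebbles, the head position $h$, the state and the phase.

Suppose that the zone contains $[h-1,h+3]$ and a rule of $M$ applies. We divide the move into two \emph{steps}. The first changes the phase from $0$ to $1$. The second performs the move, resets the phase to $0$, and redirects the arrows of the zone toward the new head position. There are no other steps. By Lemma~\ref{lem:Machine}, the steps arrange the configurations of a zone into disjoint paths. A configuration is \emph{initial} if no step leads to it, and \emph{terminal} if no step leads from it. In a zone, we call a configuration rejecting only if the cell $h+3$ belongs to the zone.

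Let $\iota$ act on all zones simultaneously, as follows:
\begin{itemize}
\item if there is a step from $C$ to $C'$, it exchanges $(C,+,e)$ and $(C',-,e)$,
\item if $C$ is terminal and not rejecting, it exchanges $(C,+,0)$ and $(C,+,1)$,
\item it fixes everything else.
\end{itemize}
This leaves the zones in place. Indeed, the cell just left of a zone is not $\rightarrow$, and it is either in no zone or the rightmost cell of one, so it does not become $\rightarrow$. The right end is symmetric. Thus $\iota$ is an involution, and it is given by a local rule. Let $\nu$ reverse the direction of every head, and put
\[ f = \nu \circ \iota. \]

Under $f$, a zone moves forward along its path while the direction is $+$, and backward while it is $-$. At the ends it turns around. If the path is finite with $\ell$ steps, then one \emph{round trip} takes time $2\ell+2$, and it changes the flag unless the terminal configuration is rejecting. If the path is infinite, the content of the zone is not periodic.

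\begin{lemma}
\label{lem:Layered}
The automorphism $f$ is layered.
\end{lemma}

\begin{proof}
Let $\iota_j$ perform only those exchanges in the definition of $\iota$ where the head of $C$ is at $j$. This is an involution that reads and changes only the cells $[j-1,j+3]$, and it affects only the zone containing $j$. The content of a zone is changed by at most one $\iota_j$, and the changed content belongs to the same $j$. Hence the $\iota_j$ commute, and their product is $\iota$.

Group the cells into blocks of four, so $A = B^4$. The product of those $\iota_j$ for which $j-1$ lies in block $i$ applies a fixed permutation of $A^2$ to the blocks $i$ and $i+1$. So $\iota$ is obtained by applying this permutation first for all even $i$, and then for all odd $i$. The group $\mathrm{Sym}(A^2)$ is generated by transpositions of two pairs that agree in one coordinate, and applying such a transposition for all $i$ of one parity is a layer. The map $\nu$ is a product of two layers. Finally, we insert identity layers to make the parities alternate and their number even.
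\end{proof}

\subsection{The cocycles}

Let $c_*(z) = 1$ if $z$ has a head at $0$ with direction $+$ whose configuration is initial, and $c_*(z) = 0$ otherwise. Let $s_n(z) = 1$ if $z$ has a head at $0$ with direction $+$ and phase $0$, whose zone contains $[-2,q_n]$ and shows an $n$-start there. Let $s_n(z) = 0$ otherwise. These functions are locally constant, and $s_n \leq c_*$ by Lemma~\ref{lem:Machine}. Define
\[ c_n = c_* - s_n. \]

\begin{lemma}
\label{lem:Target}
Every cycle of $f_{c_*}$ has length $1$ or length divisible by $4$.
\end{lemma}

\begin{proof}
Let $(z,w)$ be periodic. If $z$ has no heads, the point is fixed. Otherwise pick a zone. Its content is periodic, so its path is finite, say with $\ell$ steps, and the period of $(z,w)$ is a whole number of round trips. Let $j$ be the head position in the initial configuration of the path. The bit $w_j$ changes exactly once in each round trip. So the period is a multiple of $2(2\ell+2)$.
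\end{proof}

\begin{lemma}
\label{lem:Accept}
If $n \in \Acc$, then $f_{c_n}$ and $f_{c_*}$ are conjugate by an automorphism.
\end{lemma}

\begin{proof}
Let $S = \{s_n = 1\}$, and split it into clopen sets $S^0, S^1$ according to the flag of the head at $0$. For $z \in S$, the path of the zone at $0$ follows an initial part of a run from an $n$-start. By Lemma~\ref{lem:Machine}, it has bounded length and does not end in a rejecting configuration. So the orbit of $z$ visits $S$ exactly once per round trip, and it visits $S^0$ and $S^1$ alternately. The first return time $\tau$ to $S$ is bounded, hence locally constant, and the set
\[ W = \{ f^i z \;|\; z \in S^0,\ 1 \leq i \leq \tau(z) \} \]
is clopen. An orbit enters $W$ exactly after its visits to $S^0$, and leaves it exactly after its visits to $S^1$. Thus the indicator function $g$ of $W$ satisfies $g \circ f + g = s_n \pmod 2$. Since $f$ commutes with $\sigma$, the automorphism $(z,w) \mapsto (z, w + \hat g(z))$ conjugates $f_{c_*}$ to $f_{c_n}$.
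\end{proof}

\begin{lemma}
\label{lem:Reject}
If $n \in \Rej$, then $f_{c_n}$ has a separable cycle of length $2 \bmod 4$.
\end{lemma}

\begin{proof}
Take an $n$-start whose run stops in a rejecting configuration, and place it in a finite zone long enough for the whole run, with direction $+$ and phase $0$. Let $z$ consist of copies of this zone repeated periodically, with walls between them. The path has an even number $\ell$ of steps, since each move of $M$ takes two, and the flag never changes. So $z$ has least period $2\ell+2 \equiv 2 \pmod 4$ under $f$.

The only initial configurations that occur in this orbit are the translates of our $n$-start. Hence $\hat c_n$ vanishes on the orbit, and $(z,0^\Z)$ has the same period under $f_{c_n}$.

The cells between two walls evolve independently of the other cells, under both $f_{c_n}$ and its inverse. Consider the set of points that agree with some point of our cycle from the $k$th wall on the left to the $k$th wall on the right, walls included. This set is clopen and invariant, and the intersection of these sets over $k$ is the cycle.
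\end{proof}

\section{Realization by polynomial automorphisms}
\label{sec:Polynomial}

In this section we prove the following theorem.

\begin{theorem}
\label{thm:Realization}
Let $f \in \Aut(B^\Z)$ be layered. There exist $m \geq 1$ and an algorithm that, given a locally constant $c : B^\Z \to \{0,1\}$, computes a map $H_c \in \mathcal H_{18}$ such that $K(H_c)$ is conjugate to
\[ (X(f_c), S_m) \times (\{0,1\}^\Z, \sigma). \]
It also computes a finite presentation of this system.
\end{theorem}

\begin{proof}
Write $f = \gamma_D \circ \cdots \circ \gamma_1$ on $A^\Z$, where $A = B^\kappa$. Fix an even integer $R \geq \max(2, 3D\|\psi\|)$ so large that Lemma~\ref{lem:Mixing} applies to $m = \kappa R$. Lemma~\ref{lem:Twelve} realizes $X(f)$ as a locally maximal hyperbolic set in $\R^{12}$. Lemma~\ref{lem:Fourteen} removes all other bounded orbits, at the cost of the extra full shift. Lemma~\ref{lem:Eighteen} adds the cocycle, and the result is mixing by Lemma~\ref{lem:Mixing}. The algorithm is given in Lemma~\ref{lem:Effective}.
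\end{proof}

We keep the notation of this proof throughout the section.

\subsection{Cutting spacetime diagrams}

We first describe $X(f)$ as the solution set of a system of local equations.

Extend the layers periodically by $\gamma_{i+D} = \gamma_i$, and let $\alpha_i : A^2 \to \mathrm{Sym}(A)$ be the function defining $\gamma_i$. For $z \in A^\Z$ define $z^0 = z$ and $z^i = \gamma_i z^{i-1}$ for all $i \in \Z$. The \emph{diagram} of $z$ is the array $y(j,i) = z^i_j$, indexed by the pairs with $i \equiv j \pmod 2$. Diagrams are exactly the arrays that satisfy
\begin{equation}
\label{eq:Diamond}
y(j,i) = \alpha_i\big(y(j-1,i-1),\, y(j+1,i-1)\big)\big(y(j,i-2)\big),
\end{equation}
and a diagram determines $z$.

To interpolate diagrams to real times, regard $A$ as a set of integers in $\C$. For each $\alpha \in \mathrm{Sym}(A)$ choose a smooth computable braid $\beta_\alpha : \R \times A \to \C$. This means that $\beta_\alpha(s,\cdot)$ is injective for all $s$, equal to the inclusion for $s \leq 1/3$, and equal to $\alpha$ for $s \geq 2/3$. Given $j \in \Z$ and $\tau \in \R$, let $i \equiv j \pmod 2$ be the integer with $\tau \in [i-1,i+1)$, and let $s = \tau - i + 1$. Put
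\[ z_j(\tau) = \beta_\alpha(s, y(j,i-2)), \qquad \alpha = \alpha_i\big(y(j-1,i-1), y(j+1,i-1)\big). \]
This is continuous in $\tau$. We say that cell $j$ is \emph{moving} at time $\tau$ if $s \in (1/3,2/3)$.

Let $\Phi_\alpha(s,\xi) = \prod_{a \in A} (\xi - \beta_\alpha(s,a))$ and $\Phi(\xi) = \prod_{a \in A}(\xi - a)$. For $a \in A$ let $\chi_a : \C \to [0,1]$ be smooth, equal to $1$ near $a$ and to $0$ near the other letters. With $i$ and $s$ as above, define
\[ Q_j(\tau,\xi_-,\xi,\xi_+) = \Phi(\xi) + \sum_{a,b \in A} \chi_a(\xi_-)\chi_b(\xi_+) \big(\Phi_{\alpha_i(a,b)}(s,\xi) - \Phi(\xi)\big). \]
The sum vanishes unless $j$ is moving at time $\tau$. So $Q_j$ is smooth. It has period $D$ in $\tau$ and period $2$ in $j$.

For $(p,t) \in \tilde P$, define times $(\tau_j)_{j \in \Z}$ by
\[ \tau_0 = Dt, \qquad \tau_{j+1} - \tau_j = \frac{D}{R}\, \psi(T^{\lfloor j/R \rfloor} p). \]
Then $|\tau_{j+1} - \tau_j| \leq 1/3$, and modulo $D$ the times depend only on $p$. Let $\Xi$ be the set of $(p,\xi) \in P \times \C^\Z$ such that
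\begin{equation}
\label{eq:Ideal}
Q_j(\tau_j,\xi_{j-1},\xi_j,\xi_{j+1}) = 0 \qquad \text{for all } j \in \Z.
\end{equation}

\begin{lemma}
\label{lem:Cut}
The \emph{cut map} $[p,t,z] \mapsto (p, (z_j(\tau_j))_{j})$ is a conjugacy from $(X(f),S_m)$ to $(\Xi, T \times \sigma^R)$.
\end{lemma}

\begin{proof}
The map is well-defined because $z_j(\tau + D) = (fz)_j(\tau)$, and it is continuous. It is equivariant because $R$ is even, and replacing $(p,t)$ by $(Tp,t+\psi(p))$ shifts the sequence of times by $R$. It remains to show that for fixed $(p,t)$ it is a bijection from $A^\Z$ to the solutions of \eqref{eq:Ideal}. Call $j$ moving if it is moving at time $\tau_j$.

Let $h_j$ be the largest integer with $h_j \equiv j \pmod 2$ and $h_j \leq \tau_j + 1/3$. Then
\begin{equation}
\label{eq:Slope}
|h_j - h_k| < 2 + |j-k|/3,
\end{equation}
and by parity $|h_{j+1} - h_j| = 1$. The cell $j$ is moving exactly when $\tau_j \in (h_j + 4/3, h_j + 5/3)$. In that case $\tau_{j \pm 1} \in (h_j + 1, h_j + 2)$, so $h_{j \pm 1} = h_j + 1$ and the cells $j \pm 1$ are not moving.

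Consequently, the solutions of \eqref{eq:Ideal} are parametrized bijectively by sequences $a \in A^\Z$. Namely, $\xi_j = a_j$ if $j$ is not moving, and otherwise
\[ \xi_j = \beta_\alpha(\tau_j - h_j - 1, a_j), \qquad \alpha = \alpha_{h_j+2}(a_{j-1},a_{j+1}). \]
The cut of $z$ is the solution with $a_j = y(j,h_j)$. So we must show that arbitrary values on the zigzag $\{(j,h_j)\}$ extend to a unique diagram.

If $i > h_j$, then \eqref{eq:Diamond} expresses $y(j,i)$ in terms of three values on or above the zigzag. This recursion is well-founded, since by \eqref{eq:Slope} only finitely many pairs $(k,i')$ satisfy $h_k \leq i' \leq i - |k-j|$. If $i \leq h_j$, then \eqref{eq:Diamond} can be solved for $y(j,i-2)$ in terms of three values on or below the zigzag, and this recursion is well-founded for the same reason. Each instance of \eqref{eq:Diamond} is used exactly once, so the extension exists and is unique.
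\end{proof}

\subsection{From equations to a hyperbolic set}

\begin{lemma}
\label{lem:Twelve}
Some polynomial automorphism $H'$ of $\R^{12}$ over $\Q$ has a locally maximal hyperbolic set conjugate to $(X(f),S_m)$.
\end{lemma}

\begin{proof}
For a small $\epsilon > 0$, we perturb \eqref{eq:Ideal} to
\begin{equation}
\label{eq:Perturbed}
\epsilon(\xi_{j+2} + \xi_{j-2}) = Q_j(\tau_j,\xi_{j-1},\xi_j,\xi_{j+1}).
\end{equation}

Let $\varrho$ exceed by $2$ the largest modulus of a point on the braids. The polynomials $\Phi_\alpha(s,\cdot)$ form a compact family, and have simple zeros. Choose $\eta \in (0,1)$ so that the zeros of each are more than $2\eta$ apart, and each $\chi_a$ is constant on the $2\eta$-disc around each letter. There are constants $\delta, \Gamma > 0$ such that, over the disc of radius $\delta$ around $0$, each of these polynomials has one inverse branch through each of its zeros, with values within $\eta$ of that zero and derivative bounded by $\Gamma$. Choose $\epsilon$ with $2\varrho\epsilon < \delta$ and $3\Gamma\epsilon \leq 1$.

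Let $p \in P$, and let $\xi$ solve \eqref{eq:Perturbed} with $|\xi_j| \leq \varrho$ for all $j$. Then $|Q_j| < \delta$. If $j$ is not moving, then $Q_j = \Phi(\xi_j)$, so $\xi_j$ is within $\eta$ of a unique letter $\xi^0_j$. If $j$ is moving, its neighbors are not. Then the cutoffs take the values $0$ and $1$, and $Q_j = \Phi_\alpha(s,\xi_j)$ with $\alpha = \alpha_i(\xi^0_{j-1},\xi^0_{j+1})$. So $\xi_j$ is within $\eta$ of a unique zero $\xi^0_j$ of this polynomial. Thus $(p,\xi^0) \in \Xi$, and
\[ \xi_j = \Psi_j\big(\epsilon(\xi_{j+2} + \xi_{j-2})\big), \]
where $\Psi_j$ is the inverse branch through $\xi^0_j$.

Conversely, for any $(p,\xi^0) \in \Xi$, the right-hand side defines a contraction of the closed $\eta$-ball around $\xi^0$ in the supremum norm, and its fixed point solves \eqref{eq:Perturbed}. So $(p,\xi) \mapsto (p,\xi^0)$ is an equivariant bijection from the compact set of solutions bounded by $\varrho$ onto $\Xi$. Its graph is closed, so it is a conjugacy. All these solutions satisfy $|\xi_j| < \varrho - 1$.

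We now write \eqref{eq:Perturbed} as a map. For $0 \leq j < R$ we have $\tau_j = D(\theta(p) + j\psi(p)/R)$ modulo $D$. Hence $\epsilon^{-1}Q_j$ is a smooth function $F_j(p,\xi_{j-1},\xi_j,\xi_{j+1})$ for $p$ near $P$. After shrinking the neighborhood, we extend it smoothly to all $p \in \R^4$. Define $G$ on $\R^4 \times \C^4$ by
\[ G(p,\xi_{-2},\xi_{-1},\xi_0,\xi_1) = (Tp, \xi_{R-2},\xi_{R-1},\xi_R,\xi_{R+1}), \]
where $\xi_{j+2} = F_j(p,\xi_{j-1},\xi_j,\xi_{j+1}) - \xi_{j-2}$ for $j = 0, \ldots, R-1$. Each of the $R$ steps can be solved for $\xi_{j-2}$, so $G$ is a diffeomorphism.

The solutions found above form a compact $G$-invariant set $\Lambda$, which is conjugate to $X(f)$ by Lemma~\ref{lem:Cut}. It is locally maximal: it is the maximal invariant subset of the open set where $p$ is in an isolating neighborhood of $P$ and $|\xi_j| < \varrho$ for $-2 \leq j \leq R+1$.

Along $\Lambda$, the derivatives of $F_j$ with respect to $\xi_{j \pm 1}$ vanish. So the derivative of $G$ along the fibers $\C^4$ is given by
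\[ \delta_{j+2} + \delta_{j-2} = b_j \delta_j, \qquad |b_j| \geq (\Gamma\epsilon)^{-1} \geq 3. \]
This is a direct sum of two hyperbolic cocycles, one for each parity. The quotient cocycle is the derivative of $T$ on $P$. So $\Lambda$ is hyperbolic, by items~3 and~4 of Lemma~\ref{lem:Standard}.

Finally, replace the $F_j$ by rational polynomials that are $C^1$-close to them on a large ball. This turns $G$ into a polynomial automorphism $H'$ over $\Q$, and Lemma~\ref{lem:Standard}(2) applies.
\end{proof}

\subsection{Two H\'enon extensions}

The next lemma is the usual H\'enon horseshoe \cite{DeNi79}, with varying coefficients.

\begin{lemma}
\label{lem:Henon}
Let $a_j \in \C$ satisfy $99 \leq |a_j| \leq 101$ for all $j \in \Z$. The bounded solutions of
\begin{equation}
\label{eq:Henon}
u_{j+1} + u_{j-1} = u_j^2 - a_j
\end{equation}
correspond bijectively to the sequences $(\zeta_j)$ with $\zeta_j^2 = a_j$, through the condition $|u_j - \zeta_j| < 2$. They satisfy $8 < |u_j| < 12$, and they are real if all $a_j$ are positive.
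\end{lemma}

\begin{proof}
If $\mu = \sup_j |u_j|$ is finite, then $\mu^2 \leq 101 + 2\mu$, so $\mu < 12$. Hence
\[ u_j = \zeta_j \sqrt{1 + (u_{j+1} + u_{j-1})/a_j} \]
for a unique choice of the roots $\zeta_j$, where we use the principal square root. For fixed $\zeta$ and $\sup_j |u_j| \leq 12$, the right-hand side is within $2$ of $\zeta_j$, and its modulus is between $\sqrt{75}$ and $\sqrt{125}$. So it maps this ball of sequences into itself, with Lipschitz constant at most $1/8$, and it has a unique fixed point. If the $a_j$ are positive, it preserves real sequences.
\end{proof}

When the $a_j$ are continuous functions along the orbits of a system, the correspondence is a bijection between compact sets and has closed graph, so it is a homeomorphism. The linearization of \eqref{eq:Henon} has coefficients $2u_j$. By Lemma~\ref{lem:Standard}, if the base is a hyperbolic set, then so is the set of bounded orbits above it.

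\begin{lemma}
\label{lem:Fourteen}
There is a polynomial automorphism $H''$ of $\R^{14}$ over $\Q$ such that $K(H'')$ is a compact hyperbolic set conjugate to $(X(f),S_m) \times (\{0,1\}^\Z,\sigma)$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the set given by Lemma~\ref{lem:Twelve}, and let $V$ be a bounded open neighborhood in which it is the maximal invariant set. There is a rational polynomial $q$ with $0 \leq q \leq 1$ on $\Lambda'$ and $q \geq 12$ outside $V$. To see this, suppose $V$ lies in the ball of integer radius $N$, and take
\[ q(x) = q_0(x)^2 + (|x|/2N)^{2k}. \]
Here $k$ is large, and $q_0$ approximates, on the ball of radius $4N$, a continuous function equal to $0$ on $\Lambda'$ and to $4$ outside $V$. Let $a = 100 - q^2$, and define
\[ H''(x,u_{-1},u_0) = (H'x,\; u_0,\; u_0^2 - a(x) - u_{-1}) \]
on $\R^{12} \times \R^2$.

A bounded orbit gives a bounded real solution of \eqref{eq:Henon} with $a_j = a(H'^j x) \leq 100$. Then $\mu = \sup_j|u_j|$ satisfies $\mu^2 \leq 100 + 2\mu$, so $\mu < 12$, and $a_j \geq -2\mu > -24$. Since $a \leq -44$ outside $V$, the orbit of $x$ stays in $V$, and so $x \in \Lambda'$. On $\Lambda'$ we have $99 \leq a \leq 100$. By Lemma~\ref{lem:Henon}, the bounded orbits above each such $x$ are parametrized by the signs of the $\zeta_j$.
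\end{proof}

We fix $H''$, and a conjugacy as in the lemma. Given $c$, we can then view the functions $\omega_0, \ldots, \omega_{m-1}$ of \eqref{eq:Omega} as functions on $K(H'')$.

\begin{lemma}
\label{lem:Eighteen}
Let $a_0, \ldots, a_{m-1} : \R^{14} \to \C$ be rational polynomials with $|a_j - 100\,\omega_j| < 1$ on $K(H'')$. Define $H_c$ on $\R^{14} \times \C^2$ by
\[ H_c(x,u_{-1},u_0) = (H''x, u_{m-1}, u_m), \qquad u_{j+1} = u_j^2 - a_j(x) - u_{j-1} \quad (0 \leq j < m). \]
Then $H_c$ is a polynomial automorphism over $\Q$, and $K(H_c)$ is a compact hyperbolic set conjugate to $(X(f_c),S_m) \times (\{0,1\}^\Z,\sigma)$.
\end{lemma}

\begin{proof}
Each step can be solved for $u_{j-1}$, so $H_c$ is an automorphism. Its bounded orbits are given by a point $x \in K(H'')$ and a bounded solution of \eqref{eq:Henon} with coefficients $a_{km+j} = a_j(H''^k x)$. By Lemma~\ref{lem:Henon} they form a compact hyperbolic set, parametrized by $x$ and a choice of square roots of the coefficients. Each square root of $a_j$ is close to exactly one square root of $100\,\omega_j$. So $K(H_c)$ is conjugate to $E_c \times \{0,1\}^\Z$, and Lemma~\ref{lem:Roots} concludes the proof.
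\end{proof}

\subsection{Effectivity}

Everything up to and including $H''$ is independent of $c$, so it is a finite amount of data that can be built into the algorithm.

\begin{lemma}
\label{lem:Effective}
From $c$ one can compute polynomials $a_j$ as in Lemma~\ref{lem:Eighteen}, and a finite presentation of $K(H_c)$.
\end{lemma}

\begin{proof}
The set $X' = \{(p,t,z) \in \tilde P \times B^\Z \;|\; 0 \leq t \leq 1\}$ is effectively compact, and it maps onto $X(f)$. The cut map is computable on $X'$, because $\psi$ and the braids are computable. So $\Xi$ is effectively compact. By Lemma~\ref{lem:Computable}, our conjugacy $\Xi \times \{0,1\}^\Z \to K(H'')$ is computable. Composing, we get a computable surjection
\[ \pi' : X' \times \{0,1\}^\Z \to K(H''). \]
In these coordinates $\omega_j \circ \pi' = \exp(2\pi\ii\, t\, c(\sigma^j z))$, which is computable uniformly in $c$. Hence it is semidecidable whether a given rational polynomial $a_j$ satisfies $|a_j - 100\,\omega_j| < 1$ on $K(H'')$. Such a polynomial exists by the Weierstrass theorem, and we find one by searching.

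For the presentation, note that $K(H'')$ is a basic set, since it is a factor of the mixing system $K(H_c)$. Fix an SFT $Y$ and a factor map $\rho : Y \to K(H'')$. Its kernel $Z$ is an SFT, and $\rho$ is computable by Lemma~\ref{lem:Computable}. Search for locally constant functions $g_j : Y \to \Q(\ii)$ with $|g_j^2 - a_j \circ \rho| < 1$. They exist because $Y$ is zero-dimensional. Each value $g_j(y)$ is within $1/9$ of a square root of $a_j(\rho y)$, and the two square roots are more than $19$ apart.

Let $Y_c = Y \times (\{\pm 1\}^m)^\Z$. Map $(y,e) \in Y_c$ to the point of $K(H_c)$ above $\rho y$ whose root $\zeta_{km+j}$ is close to $e_{k,j}\, g_j(\sigma^k y)$ for all $k, j$. This is a factor map. Two points $(y,e)$ and $(y',e')$ have the same image if and only if $(y,y') \in Z$ and
\[ |e_{k,j}\, g_j(\sigma^k y) - e'_{k,j}\, g_j(\sigma^k y')| < 1 \qquad \text{for all } k \in \Z,\ 0 \leq j < m. \]
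This is an SFT condition, and we can list its forbidden patterns.
\end{proof}

\section{Undecidability}
\label{sec:Undecidability}

We now prove the theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We may assume $d = 18$, since adding coordinates that are multiplied by $2$ preserves hyperbolicity and does not change the system of bounded orbits. Take $f$, $c_*$ and $c_n$ from Theorem~\ref{thm:Automata}, and apply Theorem~\ref{thm:Realization} to obtain $H_* = H_{c_*}$ and $H_n = H_{c_n}$.

If $n \in \Acc$, then $f_{c_n}$ and $f_{c_*}$ are conjugate automorphisms. By Lemma~\ref{lem:Functorial}, $K(H_n)$ and $K(H_*)$ are conjugate.

Taking the product with $\{0,1\}^\Z$ does not change the homeomorphism types of connected components. So by Theorems~\ref{thm:Components} and~\ref{thm:Automata}, every component of $K(H_*)$ with finite $b_1$ has $b_1 = 3$ or $b_1 \equiv 1 \pmod 8$. If $n \in \Rej$, then $K(H_n)$ has a component with $b_1 \equiv 5 \pmod 8$, and so it is not homeomorphic to $K(H_*)$.

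A recursive set separating the two properties would therefore separate $\Acc$ from $\Rej$, which is impossible.

Each of the spaces is locally a product of $P$ and a Cantor set, so it has dimension one. Finally, a Borel choice of square roots on the unit circle gives a Borel conjugacy between $E_c$ and $X(f) \times (\{\pm1\}^m)^\Z$, and the latter system does not depend on $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
Let $X_* = K(H_*)$. By Theorem~\ref{thm:Realization}, we can compute finite presentations of the mixing one-dimensional Smale spaces $K(H_n)$. So the undecidability claims follow from Theorem~\ref{thm:Main}.

It is decidable whether a pair of SFTs is a finite presentation, and conjugacy of finitely presented systems is semidecidable \cite{KoSa21}. Hence the set of presentations of $X_*$ is $\Sigma^0_1$. The set of $n$ such that $K(H_n)$ is conjugate to $X_*$ reduces to it. This set is recursively enumerable, contains $\Acc$ and is disjoint from $\Rej$, so it is $\Sigma^0_1$-complete.
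\end{proof}

\section{Questions}

Our basic sets are of saddle type. Their unstable sets have a Cantor direction, and this is where the cellular automaton lives. In an attractor the unstable sets are manifolds, and we do not know a substitute for the automorphism group of the full shift in that setting.

\begin{question}
Is conjugacy of hyperbolic attractors decidable?
\end{question}

We distinguish our systems by their connected components, so the proof gives nothing when there is only one.

\begin{question}
Is conjugacy decidable for connected basic sets? For locally connected ones?
\end{question}

The construction also uses invertibility in an essential way, since the base has to be an attractor with an invariant winding class.

\begin{question}
Is conjugacy of expanding self-coverings decidable?
\end{question}

Finally, most of our $18$ dimensions are spent on keeping the formulas simple.

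\begin{question}
What is the least dimension of a manifold in which conjugacy of basic sets is undecidable?
\end{question}

\end{document}
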